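\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\usepackage{hyperref}

\begin{document}
\title{A sum rule behind the bump in the avalanche distribution\\ of interface depinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The size distribution of depinning avalanches rises above its power law before it is cut off. Here we show that this bump is required by a conservation law. For Gaussian disorder, a weighted count of the avalanches is exactly equal to the mean driving force. When the pinning force is hyperuniform, this count changes too little to account for the avalanches that the cutoff removes. A renormalisation group analysis near the upper critical dimension shows that they reappear in the scaling regime, so that the bump contains exactly as many avalanches as the tail lacks. We obtain the exponent and the amplitude with which the bump rises. The sum rule also holds within each population selected by the coarse-grained height or curvature, so the bump does not rely on a skewed height distribution.
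\end{abstract}

\maketitle

An elastic interface that is pulled slowly through a quenched random medium advances in avalanches. Magnetic domain walls, wetting lines and crack fronts all move in this way~\cite{fisher98,wiese22}. Close to the depinning threshold $F_{\mathrm c}$, the avalanche sizes $s$ are distributed as $P(s)\propto s^{-\tau}f(s/s^*)$, where $s^*$ is a cutoff scale. The exponent $\tau$ and the function $f$, which we normalise to $f(0)=1$, are universal. They depend on the dimension $d$ of the interface and on its elastic kernel $|q|^\alpha$. The usual cases are the quenched Edwards-Wilkinson (qEW) equation, with $\alpha=2$, and the long-range (LR) string, with $\alpha=1$.

Mean field (MF) theory, which applies above $d_{\mathrm c}=2\alpha$, gives $f(x)=e^{-x/4}$. Simulations in lower dimensions instead find a bump, i.e., a range of $x$ where $f>1$~\cite{rosso09,janicevic16}. The functional renormalisation group (FRG) reproduces it: to first order in $\epsilon=d_{\mathrm c}-d$, $f$ contains a term $C\sqrt x$ with $C>0$~\cite{ldw09,ldw13,rosso09}. This calculation does not explain the sign of $C$. Recently, Laurson~\cite{laurson24} found numerically that avalanches starting from lagging parts of the interface look supercritical, while those starting from advanced parts look subcritical. He attributed the bump to the skewness of the height distribution~\cite{toivonen22}, which favours the former.

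Here we show that the bump is imposed by the sum rule
\begin{equation}
\int_0^\infty x^{-\tau}\,[f(x)-1]\,dx=0 .
\label{sum}
\end{equation}
Since $f$ vanishes at large $x$, it must exceed one somewhere. We also find how it does so. As $x\to0$,
\begin{equation}
f(x)\simeq1+b\,x^{\theta},\quad
\theta=\frac{\alpha-\zeta}{d+\zeta},\quad
b\simeq0.333\,\frac{\epsilon}{\alpha},
\label{rise}
\end{equation}
where $\zeta$ is the roughness exponent and $b$ is given to leading order. We first derive an exact identity, valid in any dimension, which shows that the cutoff displaces avalanches rather than destroying them. We then derive Eqs.~(\ref{sum}) and (\ref{rise}) within the FRG for small $\epsilon>0$, and calculate the conditional distributions. A sum rule of the form (\ref{sum}) is known for subcritical percolation clusters~\cite{stauffer79}, and bumps in sandpiles are often ascribed informally to displaced avalanches~\cite{christensen05}. Normalisation alone does not imply a bump, however, because the MF distribution is normalised too.

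We consider overdamped heights $h(r,t)$ on a $d$-dimensional lattice,
\begin{equation}
\partial_t h=F_{\mathrm{el}}+\eta(r,h)+k(w-h),
\label{model}
\end{equation}
with $w$ increasing quasistatically. The elastic force $F_{\mathrm{el}}$ is linear and has non-negative couplings. The disorder $\eta$ is Gaussian with zero mean, independent between sites, and smooth in $h$, with a short-range covariance $\Delta_0(h-h')$. The spring $k$ sets the correlation length $\xi=k^{-1/\alpha}$ and the mean driving force $\bar F=k\langle w-h\rangle$. Let $n_k(s)\propto P(s)$ be the steady-state rate of avalanches of size $s$, per site and per unit increase of $kw$. We take $s^*=\langle s^2\rangle/2\langle s\rangle$ and use the standard scaling relations~\cite{narayan93,dobrinevski14,wiese22}
\begin{gather}
n_k(s)\simeq As^{-\tau}f(s/s^*),\qquad \tau=2-\frac{\alpha}{d+\zeta},\nonumber\\
s^*\propto\xi^{d+\zeta},\qquad F_{\mathrm c}-\bar F\propto\xi^{-(\alpha-\zeta)},
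\label{scaling}
\end{gather}
where $A$ does not depend on $k$.

We begin by counting the avalanches. Let $u$ be the distance that the seed, i.e., the first site to become unstable, advances during an avalanche. Gaussian integration by parts gives (see End Matter)
\begin{equation}
\int ds\,du\;n_k(s,u)\left[1-\frac{\Delta_0(u)}{\Delta_0(0)}\right]=\frac{\bar F}{\Delta_0(0)} .
\label{count}
\end{equation}
This identity is exact for all $d$ and $k$. The weight in brackets is bounded, and it tends to one when $u$ exceeds the range of the disorder, as it does in large avalanches. The left side is therefore a count of the avalanches.

By Eq.~(\ref{scaling}), the spring lowers this count by an amount of order $\xi^{-(\alpha-\zeta)}$. The rate of avalanches that it removes from the tail, on the other hand, is of order $(s^*)^{1-\tau}\propto\xi^{-(d+\zeta-\alpha)}$. The first quantity is negligible compared with the second precisely when
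\begin{equation}
2\alpha-d-2\zeta>0 .
\label{hyper}
\end{equation}
The left side is the exponent with which the structure factor of the pinning force vanishes at small $q$, so Eq.~(\ref{hyper}) is the condition for hyperuniformity~\cite{grassberger16,wiese24}. The exponent equals $\epsilon/3$ near $d_{\mathrm c}$. In $d=1$ it is $1/2$ for the qEW equation ($\zeta=5/4$~\cite{grassberger16}) and about $0.22$ for the LR string ($\zeta\approx0.39$~\cite{rosso02}). In all these cases, all but a vanishing fraction of the missing avalanches must reappear at smaller sizes.

Next we ask at which sizes they reappear, since an excess at microscopic sizes would not show up in $f$. Let $N_k(s)=\int_s^\infty n_k$. In the scaling regime, with $x=s/s^*$,
\begin{gather}
N_0(s)-N_k(s)=A\,(s^*)^{1-\tau}\Lambda(x),\nonumber\\
\Lambda(x)=\int_x^\infty x'^{-\tau}[1-f(x')]\,dx' .
\label{Lambda}
\end{gather}
The sum rule states that $\Lambda(0)=0$. For $s\ll s^*$, whether an avalanche exceeds the size $s$ is decided at distances much shorter than $\xi$. Hence $N_k(s)$ has a short-distance expansion of the Fisher-Langer type~\cite{fisher68}, in powers of $k$ and in averages of local operators of the pinned state. If $\omega$ is the smallest scaling dimension that contributes, then $N_0-N_k\propto\xi^{-\omega}$ at fixed $s$, and
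\begin{equation}
\Lambda(x)\propto x^{[\omega-(d+\zeta-\alpha)]/(d+\zeta)},\qquad x\to0 .
\label{omega}
\end{equation}
We thus need $\omega>d+\zeta-\alpha$.

This is delicate, because infinitely many operators share the dimension $\alpha$ at $d=d_{\mathrm c}$. For an interface pinned at $t=0$, they are
\begin{equation}
O[\varphi](r)=\int_{-\infty}^0dt\,\tilde h(r,t)\,\varphi\big(h(r,0)-h(r,t)\big),
\label{O}
\end{equation}
where $\tilde h$ is the response field. Choosing for $\varphi$ the renormalised disorder correlator $\Delta$ gives the pinning force. A constant $\varphi$ gives an operator of exactly the dangerous dimension $d+\zeta-\alpha$. The End Matter establishes two facts. First, to all orders, only functions $\varphi$ that decay at large argument are generated. Second, among these the pinning force has the smallest dimension at one loop, and it is separated from the others by a gap. Its dimension is fixed exactly by force balance, since it cancels the elastic and spring forces. Therefore $\omega=\alpha-\zeta$ for small $\epsilon$. Equations~(\ref{hyper}) and (\ref{omega}) then give $\Lambda(0)=0$, and $f-1=x^\tau\Lambda'$ gives the exponent $\theta$ in Eq.~(\ref{rise}), with no further corrections in $\epsilon$.

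The same calculation shows how the missing avalanches are distributed. Let $\ell=(\epsilon/6\alpha)\ln(1/x)$. For $x\ll1$, to leading order in $\epsilon$ at fixed $\ell$,
\begin{gather}
\Lambda(x)=\sqrt\pi\,R(\ell),\nonumber\\
R(\ell)=e^{-2\ell}\left[1+\int_0^\ell e^{\ell'}\rho(\ell')\,d\ell'\right].
\label{R}
\end{gather}
Here $\rho$ is a universal positive function, defined in the End Matter, with $\rho(0)=2/3$ and $\rho(\infty)=\rho_\infty\approx1.127$. Thus $R(0)=1$ and $R\simeq\rho_\infty e^{-\ell}$ at large $\ell$. The MF deficit $\sqrt\pi$ is repaid in full, over a range of order $1/\epsilon$ in $\ln x$. Differentiation gives
\begin{equation}
f(x)-1=-\frac{\sqrt\pi\,\epsilon}{6\alpha}\,R'(\ell)\,x^{\tau-1}.
\label{f}
\end{equation}
At large $\ell$ this is Eq.~(\ref{rise}), with $b=\sqrt\pi\rho_\infty\epsilon/6\alpha$. At small $\ell$ we have $R'=-4/3$, so for $\alpha=2$ we recover $C\sqrt x$ with the known value $C=\sqrt\pi\epsilon/9$~\cite{ldw09,rosso09}. The square root is therefore only the start of a crossover. Continued to $x=0$, with $\tau=3/2-\epsilon/12$, it would overshoot the sum rule by a factor $4/3$.

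We then turn to populations of avalanches. Let $X=\int_r\kappa(r)[h(r)-\langle h\rangle]$ be measured before the avalanche, with a window $\kappa$ of width of order $\xi$ centred on the seed. The curvature fitted in Ref.~\cite{laurson24} is of this type. For $x$ of order one we find
\begin{equation}
f(x|X)=f(x)\left[1-\frac{X\,\langle s_\kappa\rangle_s}{2\langle X^2\rangle}+O(\epsilon)\right].
\label{cond}
\end{equation}
Here $\langle s_\kappa\rangle_s$ is the mean shape of avalanches of size $s$~\cite{thiery16}, integrated against $\kappa$, and the term linear in $X$ is of order $\sqrt\epsilon$. Equivalently, the interface lags on average by half of the avalanche that is about to occur. For $\kappa\ge0$, lagging parts produce more large avalanches and advanced parts produce fewer. This is an analytic form of the classification in Ref.~\cite{laurson24}.

Conditioning on a variable of scale $\xi$ changes the averages of the local operators, but not their dimensions. Hence \emph{each population obeys Eq.~(\ref{sum}) by itself}. Its amplitude is
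\begin{equation}
b(X)=b\left[1+\beta\,X/\langle X^2\rangle^{1/2}+O(\epsilon)\right],
\label{bX}
\end{equation}
where $\beta$ is of order $\sqrt\epsilon$ and is positive for $\kappa\ge0$. The populations that look subcritical thus also rise above the asymptotic power law. They do so at small $x$, and more steeply than the others. Since Eq.~(\ref{sum}) is linear, any mixture of the populations obeys it as well. Skewness of the weights can alter the shape of the bump, but it can neither create the bump nor remove it.

These results have two consequences. First, they explain why MF theory is different. There $F_{\mathrm c}-\bar F\propto k\propto(s^*)^{1-\tau}$, so the drop in the count~(\ref{count}) is of the same order as the loss in the tail. No compensation is required, and indeed $\Lambda(0)=\sqrt\pi$.

Second, the bump is broad. In $d=1$, Eq.~(\ref{rise}) predicts $\theta=1/3$ for the qEW equation and $\theta\approx0.44$ for the LR string. A power-law fit absorbs part of so slow a rise and underestimates $\tau$. This is the direction in which the fitted qEW value $1.08$~\cite{rosso09} differs from $10/9$. For a rough idea of the height one may use the interpolation $f=(1+bx^\theta)e^{-x}$, which we have not derived. The sum rule fixes its amplitude to $b=-\Gamma(1-\tau)/\Gamma(1+\theta-\tau)$, and the maximum of $f$ is then about $1.95$ for the qEW equation and $1.16$ for the LR string.

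Finally, we state the limits of the derivation. Equation~(\ref{count}) is exact, whereas the operator analysis is perturbative. In $d=1$ and $2$, the sum rule holds provided that no local operator has a dimension as low as $d+\zeta-\alpha$, and the value of $\theta$ holds provided that the pinning force remains the lowest one. We have not proved either condition far from $d_{\mathrm c}$. We have also used a local spring, as in Ref.~\cite{rosso09}, rather than the global feedback of Ref.~\cite{laurson24}. Conditioning on the height of the seed alone is not covered, since that height also contains short scales.

\appendix
\onecolumngrid
\begin{center}
\textbf{\large End Matter}
\end{center}
\twocolumngrid

We first derive Eq.~(\ref{count}). Let the heights take values on a grid of spacing $\delta$, with a site advancing by one step whenever the total force on it is positive. By the no-passing property~\cite{middleton92}, the steady state is the lowest stable configuration. Fix the disorder at all sites except the origin, and let $\eta_j$ be the disorder at grid point $j$ of the origin. Let $\Phi_j$ be the elastic plus spring force on the origin when it is held at $j$ and all other sites take their lowest stable positions. The origin then sits at the smallest $j$ with $\Phi_j+\eta_j\le0$. Indeed, any such $j$ gives a stable configuration. Conversely, in a stable configuration with the origin at $j$, the other sites are at or above the positions that define $\Phi_j$, so the inequality holds.

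The event $E_j$ that the origin sits at $j$ is thus defined by $\Phi_i+\eta_i>0$ for all $i<j$ and $\Phi_j+\eta_j\le0$. Let $n_{ij}$ be the rate, per unit of added force, of avalanches that are seeded at the origin and move it from $i$ to $j>i$. The derivative of $\mathrm{Prob}(E_j)$ with respect to the mean of $\eta_i$ is the probability flux through the face $\Phi_i+\eta_i=0$. It equals $n_{ij}$ for $i<j$, $-\sum_{j'>j}n_{jj'}$ for $i=j$, and zero for $i>j$. Gaussian integration by parts gives
\begin{equation}
\langle\eta_j1_{E_j}\rangle=\sum_{i<j}\Delta_0\big((j-i)\delta\big)n_{ij}-\Delta_0(0)\sum_{j'>j}n_{jj'} .
\end{equation}
Summing over $j$ and averaging over the remaining disorder, we obtain the mean pinning force,
\begin{equation}
-\langle\eta\rangle=\sum_{i<j}\langle n_{ij}\rangle\big[\Delta_0(0)-\Delta_0\big((j-i)\delta\big)\big].
\end{equation}
For uncorrelated disorder of unit variance, the right side is simply the total avalanche rate. The elastic forces sum to zero, so $\bar F+\langle\eta\rangle$ is the mean total force on a site. This force is not positive, and it is bounded below by $\Phi_{j-1}+\eta_{j-1}-O(\delta)$, where $\Phi_{j-1}+\eta_{j-1}>0$. It therefore vanishes as $\delta\to0$, which gives Eq.~(\ref{count}).

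Next we set up the short-distance expansion. The disorder average produces the vertex $\frac12\int\tilde h_t\tilde h_{t'}\Delta(h_t-h_{t'})$, with all fields at the same $r$. The response function is $K_q(t)=e^{-(|q|^\alpha+k)t}$ for $t>0$ and zero otherwise, and its time integral is $G_q=1/(|q|^\alpha+k)$. Let the interface be pinned at $t=0$ and then receive an infinitesimal kick at the origin. All motion is forward, so $U_t=h_t-h_0\ge0$ for $t>0$. The part of the vertex that links $t>0$ to $t'<0$ is a force $O[\Delta(U_t+\cdot)]$ on the avalanche. Subtracting the force balance at $t=0$ leaves $U_tO[\Delta']+O(U_t^2)$. The past enters the avalanche only through this force, whose first term replaces $k$ by $k-O[\Delta']$. In an avalanche, $U$ is smaller than the range of $\Delta$ by a factor of order $\epsilon$, so the other terms are subleading.

Let $Z(\lambda)=\int ds\,n_k(s)(1-e^{-\lambda s})$. At tree level~\cite{ldw13},
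\begin{equation}
\sigma Z^2+kZ=\lambda,\qquad\sigma=-\Delta'(0^+),
\label{tree}
\end{equation}
and the static propagator of the avalanche becomes $1/(|q|^\alpha+k+2\sigma Z)$. For $\lambda s^*\gg1$ it is cut off at a momentum $\mu\gg1/\xi$, with $\mu^\alpha\sim\sigma Z$. The expansion of $Z$ in $k$ and in the operators $O$ thus has infrared finite coefficients. All singular dependence on $k$ lies in the averages of these operators, renormalised at the scale $\mu$.

No other operators are needed. The statistical tilt symmetry allows $h$ to enter only through differences at equal $r$. In a diagram for the past, group the time arguments into clusters connected by response functions. In the quasistatic limit the height is constant within a cluster. The latest $\tilde h$ of a cluster cannot be contracted unless the cluster contains $t=0$. A term without an external $\tilde h$ therefore involves only $t=0$, and is a multiple of the identity. A term with one external $\tilde h$ involves one further cluster, and has the form (\ref{O}). That cluster must be tied to $t=0$ by a vertex or by the operator being renormalised. The resulting $\varphi$ thus contains a factor that decays at large argument, at every order. Terms with more response fields or with gradients have dimensions larger than $\alpha$ already at $\epsilon=0$.

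To obtain the one-loop flow, we integrate out a momentum shell, with $I=\int_{\mathrm{shell}}G_q^2$, and contract $O[\varphi]$ twice with a vertex at times $t_1$ and $t_2$. Write $V_t=h_0-h_t\ge0$. If both response fields of the vertex are contracted into $\varphi$, the result is $[\Delta(0)-\Delta(V)]\varphi''(V)I$. Otherwise $\tilde h_{t_1}$ is contracted into $\varphi$, and the field $\tilde h_t$ of the operator is contracted into $\Delta$. This gives
\begin{multline}
\int_{q,t,t_1,t_2}\tilde h_{t_2}\,\varphi'(V_t)\,\Delta'(h_{t_1}-h_{t_2})\\
\times[K(-t_1)-K(t-t_1)]\,[K(t_1-t)-K(t_2-t)].
\end{multline}
There are four products, which we evaluate with $V=V_{t_2}$. The product $K(-t_1)K(t_1-t)$ places $t$ and $t_1$ near zero and yields $\varphi'(0)\Delta'(V)I$. The product $-K(-t_1)K(t_2-t)$ yields $-\varphi'(V)\Delta'(V)I$. The product $K(t-t_1)K(t_1-t)$ vanishes by causality. In the last product $t_1<t<t_2$, so $h_{t_1}-h_{t_2}\to0^-$, and it yields $\sigma\varphi'(V)I$.

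At the one-loop depinning fixed point~\cite{narayan93,ldwc02}, $\zeta=\epsilon/3$ and
\begin{gather}
\Delta_\mu(V)=\frac{\zeta c^2}{c_d}\,\mu^{\epsilon-2\zeta}\,y(W),\qquad W=\frac{\mu^\zeta V}{c},\nonumber\\
y-\ln y=1+W^2/2,\qquad0<y\le1 .
\label{fp}
\end{gather}
Here $c$ is a non-universal length, and $c_d$ is defined by $I=c_d\mu^{-\epsilon}|d\ln\mu|$. Put $D=1-y$. Equation~(\ref{fp}) implies $DD'=Wy$, $D'(0)=1$ and $y''(0)=2/3$. It also gives $W^2/2=-D-\ln(1-D)\ge D^2/2$. Hence $D\le W$ and $y''=y(W^2-D^2)/D^3>0$. Lowering the scale from $\mu$ to $\mu e^{-\ell/\zeta}$ and collecting the terms above, we find
\begin{equation}
\partial_\ell\varphi=D\varphi''+(1+W+D')\varphi'-D'\varphi'(0).
\label{flow}
\end{equation}
The time integral of $\tilde h$ is conjugate to the force and has dimension $d+\zeta-\alpha$~\cite{dobrinevski14}. A solution $\varphi\propto e^{-\gamma\ell}$ therefore describes an operator of dimension $d+\zeta-\alpha+\gamma\zeta$. Using $DD'=Wy$, one verifies that $\varphi=ye^{-\ell}$ is a solution. The pinning force thus has dimension $\alpha-\zeta$, as force balance requires. This is an independent check of Eq.~(\ref{flow}).

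We now show that nothing decays more slowly. The derivative $\psi=\varphi'$ obeys
\begin{equation}
\partial_\ell\psi=(D\psi)''+[(1+W)\psi]'+y''\psi(0).
\label{fokker}
\end{equation}
This is the Fokker-Planck equation for walkers on $W>0$ with generator $\mathcal L=D\partial_W^2-(1+W)\partial_W$. They are absorbed at $W=0$ at the total rate $2\psi(0)$. Half of them are reinjected with the probability density $y''$. The evolution therefore preserves positivity. Integrating by parts and using $\int_0^\infty(1+W)y''dW=2$, we get
\begin{equation}
\partial_\ell\int_0^\infty(1+W)\psi\,dW=-\int_0^\infty(1+W)\psi\,dW .
\label{cons}
\end{equation}
Applied separately to the positive and negative parts of the initial condition, this bounds $\int(1+W)|\psi_\ell|\,dW$ by a constant times $e^{-\ell}$. Since $\varphi(\infty)=0$, the same bound holds for $\varphi$. Hence $\gamma\ge1$, i.e., all dimensions are at least $\alpha-\zeta$. They exceed $d+\zeta-\alpha$ by at least $\epsilon/3$, a margin that terms of order $\epsilon^2$ cannot close for small $\epsilon$.

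The operator $O[\Delta']$ corresponds to the initial condition $\psi_0=y''$. For this solution we define $\rho(\ell)=e^\ell\psi_\ell(0)$, so that $\rho(0)=2/3$. Let $g$ be the density of the absorption time $T$ of a single walker started from $y''$, and let $\hat g=e^\ell g/2$. Counting the absorptions gives the renewal equation
\begin{equation}
\rho=\hat g+\hat g*\rho .
\end{equation}
Because $D\le W\le(1+W)^2/4$, we have $\mathcal L(1+W)^2\le-\frac32(1+W)^2$. Thus $\langle e^{3T/2}\rangle$ is finite, and the martingale $e^\ell(1+W_\ell)$ may be stopped at $T$, which gives $\langle e^T\rangle=2$. Hence $\hat g$ is a probability density with an exponential tail. By the renewal theorem~\cite{feller}, $\rho$ tends to a positive constant $\rho_\infty$, and the exponential tail makes the convergence exponentially fast. This is the gap used in the main text. The profile $e^\ell\psi_\ell$ then tends to $-\rho_\infty y'$, and Eq.~(\ref{cons}) fixes
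\begin{equation}
\rho_\infty=\frac{2}{1+\int_0^1\sqrt{2(y-1-\ln y)}\,dy}\approx1.127 .
\end{equation}

We can now assemble Eq.~(\ref{R}). In each shell, the contraction of $\tilde h_t$ with $h_0$ in Eq.~(\ref{O}) adds $\partial_V\varphi(0)\int_{\mathrm{shell}}G_q$ to $\langle O[\varphi]\rangle$. The part of order $k$ is $-k\,\partial_V\varphi(0)I$. We start at the scale $\mu$ from $\Delta'_\mu=\sigma_\mu y'$, where $\sigma_\mu=\zeta c\mu^{\epsilon-\zeta}/c_d$. The shell at $\mu'=\mu e^{-\ell'/\zeta}$ has $\partial_V\varphi(0)=\sigma_\mu\mu'^{\zeta}\psi_{\ell'}(0)/c$ and $I=c_d\mu'^{-\epsilon}d\ell'/\zeta$. Their product is $e^{2\ell'}\psi_{\ell'}(0)d\ell'$. The flow ends at $1/\xi$, where $\ell=\zeta\ln(\mu\xi)$. Apart from its value at $k=0$, the mean of $k-O[\Delta'_\mu]$ is therefore
\begin{equation}
k_{\mathrm{eff}}=k\left[1+\int_0^\ell e^{\ell'}\rho(\ell')\,d\ell'\right].
\end{equation}
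By Eq.~(\ref{tree}), the resulting change of $Z$ at large $\lambda$ is $-k_{\mathrm{eff}}/2\sigma_\mu$. The loops of the avalanche contain no large logarithms at the scale $\mu$, and only add relative corrections of order $\epsilon$. We have $Z=\lambda\int e^{-\lambda s}N_k(s)\,ds$, and the change varies only with $\epsilon\ln\lambda$. To leading order it therefore equals $N_k(s)-N_0(s)$ at $s=1/\lambda$. Writing $\sigma_\mu=\sigma_\xi e^{2\ell}$, we obtain $N_0-N_k=(k/2\sigma_\xi)R(\ell)$. At the same order, Eq.~(\ref{tree}) gives $A(s^*)^{1-\tau}=k/(2\sqrt\pi\sigma_\xi)$ and $x\sim(\mu\xi)^{-2\alpha}$. Inserting these in Eq.~(\ref{Lambda}) yields Eq.~(\ref{R}).

Finally, we condition on $X$. At leading order $X$ is Gaussian, and $\langle O[\varphi](r)X\rangle=\varphi(0)(G*\kappa)(r)$, since $\tilde h_t$ acts on $X$ only for $t$ near zero. Conditioning therefore shifts the mean of $O[\varphi]$ at the scale $\xi$ by $\varphi(0)(G*\kappa)X/\langle X^2\rangle$. For $s\sim s^*$ we take $\varphi=\Delta'$, and the avalanche feels an extra spring constant $\delta k(r)=\sigma_\xi(G*\kappa)(r)X/\langle X^2\rangle$. As in Ref.~\cite{ldt20}, we linearise the inhomogeneous version of Eq.~(\ref{tree}). At the seed this gives
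\begin{align}
\delta Z&=-\int_q\frac{Z\,\delta k_q}{|q|^\alpha+k+2\sigma_\xi Z}\nonumber\\
&=-\frac{X}{2\langle X^2\rangle}\int_q\kappa_q\left[G_q-\frac1{|q|^\alpha+k+2\sigma_\xi Z}\right].
\end{align}
The second term in the last integral is $\int ds\,n_k\langle s_\kappa\rangle_se^{-\lambda s}$~\cite{thiery16}, and the first is its value at $\lambda=0$. Laplace inversion gives Eq.~(\ref{cond}).

For $s\ll s^*$, the function $\Delta'_\mu$ has flowed to $\sigma_\mu\varphi_\ell$ by the time the scale $\xi$ is reached. Equation~(\ref{fokker}) gives $\varphi_\ell(0)=-\int\psi_\ell\,dW=-\int_\ell^\infty e^{-\ell'}\rho\,d\ell'$. Adding the corresponding shift to $k_{\mathrm{eff}}$, we find
\begin{gather}
\frac{\Lambda(x|X)}{\sqrt\pi}=R(\ell)+\frac{\beta X}{\langle X^2\rangle^{1/2}}\int_\ell^\infty e^{-\ell'}\rho(\ell')\,d\ell',\nonumber\\
\beta=\frac{\sigma_\xi\,(G*\kappa)(0)}{k\,\langle X^2\rangle^{1/2}} .
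\end{gather}
Here $\langle X^2\rangle=\Delta_\xi(0)\int_q|\kappa_q|^2G_q^2$, so that $\beta$ is of order $\sqrt\epsilon$. Both $R$ and the integral decay as $\rho_\infty e^{-\ell}$. This confirms the sum rule for each $X$ and gives Eq.~(\ref{bX}).

\end{document}
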